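\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Conj}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}
\title{On divisibility of sums of ballot numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $A_{n,k}=\binom{2n}{n-k}-\binom{2n}{n-k-1}$. For $\epsilon=\pm1$ and positive integers $s_1,\ldots,s_m$ with odd sum, we show that
$$
\sum_{k=0}^n\epsilon^k\prod_{i=1}^mA_{n+i-1,k}^{s_i}\equiv0\pmod{\frac1{n+1}\binom{2n}{n}},
$$
as conjectured by Guo and Zeng. We extend the case $\epsilon=1$ to multiplicities in tensor powers of minuscule representations, and determine exactly which minuscule representations admit this extension. We also prove the $q$-analogues conjectured by Guo and Wang, and the divisibility conjectures of Guo and Jiang related to Narayana numbers.
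\end{abstract}
\maketitle

\section{Introduction}

The ballot numbers are
$$
A_{n,k}=\binom{2n}{n-k}-\binom{2n}{n-k-1}\qquad(n,k\geq0).
$$
They count the walks from $0$ to $2k$ with $2n$ steps $\pm1$ that never become negative. In particular, $A_{n,0}$ is the Catalan number $C_n=\frac1{n+1}\binom{2n}n$.

Calkin \cite{Calkin} found that $\binom{2n}n$ divides $\sum_k(-1)^k\binom{2n}{n+k}^s$ for all $s\geq1$. Guo, Jouhet and Zeng \cite{GJZ} extended this to products of different binomial coefficients. In 2011, Guo and Zeng \cite{GZ} raised the corresponding questions for ballot numbers. Fix $\epsilon=\pm1$ and integers
\begin{equation}\label{odd}
r\geq0,\qquad s_1,\ldots,s_m\geq1,\qquad r+s_1+\cdots+s_m\ \text{odd}.
\end{equation}
For positive integers $n_1,\ldots,n_m$, put
$$
S(n_1,\ldots,n_m)=\sum_{k\geq0}\epsilon^k(2k+1)^r\prod_{i=1}^mA_{n_i,k}^{s_i}.
$$
Guo and Wang \cite{GW} settled the conjectures of \cite{GZ} on these sums for $m\leq2$, by proving
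$$
S(n)\equiv0\pmod{\binom{2n}n},\qquad
S(n_1,n_2)\equiv0\pmod{\frac{(2n_1)!\,(2n_2)!}{n_1!\,n_2!\,(n_1+n_2+1)!}}.
$$
Here $S\equiv0\pmod M$ means $S/M\in\Z$, even if $M$ is not an integer. Two conjectures on $S$ with $m\geq3$ were left open. One is \cite[Conjecture 6.17]{GZ}, a list of four congruences with $m=3$. The other is the closing problem \cite[Conjecture 6.19]{GZ}.

\begin{Conj}\label{conj}
If $r=0$, then $C_n$ divides $S(n,n+1,\ldots,n+m-1)$.
\end{Conj}

For $m\geq3$, Guo and Zeng verified it for $n=2$, and for seven further values of $n$ when $m\leq6$. Our first result contains both conjectures.

\begin{Thm}\label{t1}
Under \eqref{odd}, we have
\begin{align}
S(n_1,\ldots,n_m)&\equiv0\pmod{\frac{\prod_{i=1}^m(2n_i)!}{n_1!\,n_m!\prod_{i=1}^{m-1}(n_i+n_{i+1}+1)!}},\label{e1}\\
S(n,n+1,\ldots,n+m-1)&\equiv0\pmod{C_n},\label{e2}\\
S(2n,n,4n)&\equiv0\pmod{\frac{(8n)!}{(3n)!\,(5n+1)!}}.\label{e3}
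\end{align}
\end{Thm}

The four congruences of \cite[Conjecture 6.17]{GZ} are \eqref{e3} and the cases $(n,3n,2n)$, $(2n,n,3n)$, $(3n,2n,4n)$ of \eqref{e1}, all with $r=0$.

The number $A_{n,k}$ is also the multiplicity of the $(2k+1)$-dimensional irreducible representation of $\mathfrak{sl}_2$ in $(\C^2)^{\otimes2n}$. Now let $\mathfrak g$ be any complex simple Lie algebra, with Coxeter number $h$ and irreducible representations $V_\lambda$. Let $V$ be a minuscule representation, that is, a nontrivial irreducible one whose weights form a single Weyl group orbit. Write $M_{N,\lambda}$ for the multiplicity of $V_\lambda$ in $V^{\otimes N}$. These multiplicities count walks in a Weyl chamber \cite{GM}, so they are the ballot numbers of $V$. Conjecture \ref{conj} extends to them as follows.

\begin{Thm}\label{t2}
Let $V$ be one of the following:
\begin{itemize}
\item[(a)] the representation $\Lambda^k\C^{2\ell}$ of $\mathfrak{sl}_{2\ell}$, with $k$ odd;
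\item[(b)] the natural representation of $\mathfrak{sp}_{2\ell}$ or $\mathfrak{so}_{4\ell}$, with $\ell\geq2$;
\item[(c)] a spin or half-spin representation of $\mathfrak{so}_{\ell}$, with $\ell\geq5$;
\item[(d)] the $56$-dimensional representation of $E_7$.
\end{itemize}
Assume \eqref{odd}. Put $L=h/2-1$ if $m=1$, and $L=h-1$ if $m\geq2$. Then for all $n\geq1$,
\begin{equation}\label{e4}
\lcm(n+1,\ldots,n+L)\sum_\lambda(\dim V_\lambda)^r\prod_{i=1}^mM_{2(n+i-1),\lambda}^{s_i}\equiv0\pmod{\binom{2n}n},
\end{equation}
where an empty least common multiple is $1$.

For every other minuscule $V$ and every fixed $L$, the congruence \eqref{e4} with $r=0$ and $m=s_1=1$ fails for infinitely many $n$.
\end{Thm}

For $\mathfrak g=\mathfrak{sl}_2$, this gives \eqref{e2} and the first Guo--Wang congruence with $\epsilon=1$. For the natural representation of $\mathfrak{sl}_{2\ell}$, the multiplicities are the numbers $f^\lambda$ of standard Young tableaux. Thus for every odd $s\geq1$,
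$$
\lcm(n+1,\ldots,n+\ell-1)\sum_{\substack{\lambda\vdash2n\\ \lambda\text{ has at most }2\ell\text{ rows}}}(f^\lambda)^s\equiv0\pmod{\binom{2n}n}.
$$
When $\ell=2$ and $s=1$, the sum is $C_nC_{n+1}$ by a formula of Gouyou-Beauchamps \cite{GB}, so the least common multiple cannot be dropped.

Our last result is \cite[Conjecture 3.1]{GJ}. Guo and Jiang proved the case $n_1=\cdots=n_m$, which concerns powers of Narayana numbers.

\begin{Thm}\label{t3}
Let $n_1,\ldots,n_m$ be positive integers and $n_{m+1}=n_1$. Then
$$
\sum_{k=-n_1}^{n_1}(-1)^k\prod_{i=1}^m\binom{n_i+n_{i+1}+1}{n_i+k}\binom{n_i+n_{i+1}+1}{n_i+k+1}
$$
is divisible by $\binom{n_1+n_m+1}{n_1}\prod_{i=1}^{m-1}(n_i+n_{i+1}+1)$.
\end{Thm}

Each theorem will be deduced from a $q$-analogue. These $q$-analogues settle \cite[Conjectures 7.7, 7.9 and 7.10]{GW} and \cite[Conjecture 3.4]{GJ}. The positivity conjectures of \cite{GJ} are not treated here. All statement numbers refer to the arXiv versions.

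We examine one cyclotomic factor at a time, as Cao and Pan \cite{CP} did for alternating binomial sums. In Section 2 we use Pan's technique \cite{Pan} of cancelling the residues $c$ and $d-1-c$ against each other by means of the weight $q^{-k}[2k+1]$.

\section{Proof of Theorem \ref{t1}}

Write $[n]=(1-q^n)/(1-q)$ and $[n]!=[1][2]\cdots[n]$, with $1/[n]!=1/n!=0$ for $n<0$. Put $\qb nk=[n]!/([k]![n-k]!)$. For rational functions, $f\equiv0\pmod g$ means that $f/g\in\Z[q,q^{-1}]$. Set
$$
D_k=q^{-k}[2k+1]=\frac{q^{-k}-q^{k+1}}{1-q},\qquad G_k=q^{-k}[k][k+1],
$$
so that $D_{-1-k}=-D_k$ and $G_{-1-k}=G_k$. The $q$-ballot numbers are the polynomials
\begin{equation}\label{ballot}
A_{n,k}(q)=\qb{2n}{n-k}-\qb{2n}{n-k-1}=\frac{q^nD_k\,[2n]!}{[n-k]!\,[n+k+1]!}.
\end{equation}
Fix any integer $j$, and let $\eta_k$ be one of the two sequences
$$
q^{j(k^2+k)}\qquad\text{and}\qquad(-1)^kq^{\binom{k+1}2+j(k^2+k)}.
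$$
Define
$$
S_q(n_1,\ldots,n_m)=\sum_{k\geq0}\eta_kD_k^r\prod_{i=1}^mA_{n_i,k}(q)^{s_i}.
$$
Theorem \ref{t1} is the case $q=1$ of the following statement.

\begin{Thm}\label{qt1}
Under \eqref{odd}, we have
\begin{align}
S_q(n_1,\ldots,n_m)&\equiv0\pmod{\frac{\prod_{i=1}^m[2n_i]!}{[n_1]![n_m]!\prod_{i=1}^{m-1}[n_i+n_{i+1}+1]!}},\label{q1}\\
S_q(n,\ldots,n+m-1)&\equiv0\pmod{\frac{[2n]!}{[n]!\,[n+1]!}},\label{q2}\\
S_q(2n,n,4n)&\equiv0\pmod{\frac{[8n]!}{[3n]!\,[5n+1]!}}.\label{q3}
\end{align}
\end{Thm}

Every quotient to be considered has its numerator in $\Z[q,q^{-1}]$, and its denominator is a product of cyclotomic polynomials $\Phi_d(q)$ with $d\geq2$. These are monic, so it is enough to exclude poles at their roots.

From now on, $\zeta$ is a primitive $d$-th root of unity with $d\geq2$, and $v(f)$ is the order of vanishing of $f$ at $\zeta$. Write $f\sim g$ if $f=ug$ for a rational function $u$ with $u(\zeta)=1$. Residues modulo $d$ are taken in $\{0,\ldots,d-1\}$.

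Since $[id]\sim i[d]$, and $[id+b]\sim[b]$ for $0<b<d$, we have the following familiar form of the $q$-Lucas theorem.

\begin{Lem}\label{lucas}
If $a\geq0$ and $0\leq b<d$, then $[ad+b]!\sim a!\,([d]!)^a\,[b]!$. In particular, $v([ad+b]!)=a$.
\end{Lem}

The next two lemmas involve a parameter $\delta\in\{0,1\}$. This section uses $\delta=1$, and Section 4 uses $\delta=0$. For an integer $k=td+c$ with $0\leq c<d$, put
$$
c'=d-\delta-c,\qquad k^*=td+c',\qquad E_n(k)=\frac{[n]!^2}{[n-k]!\,[n+k+\delta]!}.
$$
Let $n\geq0$ have residue $b$. Call $n$ \emph{upper} for $k$ if $b\geq\max(c,c')$, \emph{lower} if $b<\min(c,c')$, and \emph{neutral} otherwise.

\begin{Lem}\label{E}
If $E_n(k)\neq0$, then $v(E_n(k))$ is $-1$, $1$ or $0$ according as $n$ is upper, lower or neutral. If $n$ is upper or lower, then $0\leq c'<d$ and $E_n(k^*)\sim E_n(k)$.
\end{Lem}

\begin{proof}
For $n=ad+b$ we have
$$
n-k=(a-t)d+(b-c),\qquad n+k+\delta=(a+t+1)d+(b-c').
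$$
This gives the first assertion. If $c'=d$, then $c=0$ and every $n$ is neutral. Now put $e=0$ if $n$ is upper and $e=1$ if $n$ is lower. By Lemma \ref{lucas},
$$
E_n(k)\sim\frac{[n]!^2}{(a-t-e)!\,(a+t+1-e)!\,([d]!)^{2a+1-2e}\,[b-c+ed]!\,[b-c'+ed]!},
$$
where the two sides may both be zero. The right side is symmetric in $c$ and $c'$.
\end{proof}

Given positive integers $n_1,\ldots,n_m$, define
\begin{equation}\label{T}
T(k)=\frac{[n_1]![n_m]!\prod_{i<m}[n_i+n_{i+1}+\delta]!}{\prod_{i=1}^m[n_i-k]!\,[n_i+k+\delta]!}
=\prod_{i<m}\frac{[n_i+n_{i+1}+\delta]!}{[n_i]!\,[n_{i+1}]!}\prod_{i=1}^mE_{n_i}(k).
\end{equation}
Say that $k$ is \emph{paired} if no $n_i$ is neutral for $k$. Let $\theta(k)\in\{0,1,2\}$ be the number of lower entries of the pair $(n_1,n_m)$. By Lemma \ref{E}, the map $k\mapsto k^*$ is an involution of the paired integers. It preserves $\theta$, and $T(k^*)\sim T(k)$ for paired $k$.

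\begin{Lem}\label{path}
We have $v(T(k))\geq\theta(k)-1$ if $k$ is paired, and $v(T(k))\geq\theta(k)$ otherwise.
\end{Lem}

\begin{proof}
View $n_1,\ldots,n_m$ as the vertices of a path. Mark an edge if one of its ends is upper and the other is not lower. The residues at the ends of a marked edge add up to at least $c+c'=d-\delta$, so the factor of \eqref{T} belonging to that edge vanishes at $\zeta$. The other edge factors are polynomials. Hence
\begin{equation}\label{count}
v(T(k))\geq\#\{\text{lower vertices}\}-\#\{\text{upper vertices}\}+\#\{\text{marked edges}\}.
\end{equation}
Suppose that there are $x$ lower vertices. Deleting them leaves at most $x+1-\theta(k)$ subpaths. A subpath consisting of $y$ upper vertices has $y-1$ marked edges. A subpath with $y$ upper vertices and a neutral vertex has at least $y$: assign to each upper vertex the edge leading from it towards that neutral vertex. So $v(T(k))$ is at least $x$ minus the number of subpaths without a neutral vertex. Both bounds follow.
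\end{proof}

For the rest of this section, $\delta=1$.

\begin{Lem}\label{cancel}
Let $w_k=\eta_kD_k^{e_0}G_k^g\prod_{i=1}^mA_{n_i,k}(q)^{e_i}$, where the exponents are nonnegative integers, $e_0\geq1$, and $e_0+\cdots+e_m$ is odd. Let $K$ be a set of nonnegative integers closed under $k\mapsto k^*$. If $\theta(k)\geq e$ for all $k\in K$, then
$$
v\Big(\sum_{k\in K}w_kT(k)\Big)\geq e.
$$
\end{Lem}

\begin{proof}
Each $w_k$ is a Laurent polynomial, so by Lemma \ref{path} only paired $k$ need attention. If $k=k^*$, then $d\mid2k+1$. Thus $w_k(\zeta)=0$, and the term has order at least $e$.

Let $k$ be paired with $k\neq k^*$. From $k+k^*+1=(2t+1)d$ we get
$$
D_{k^*}(\zeta)=-D_k(\zeta)\neq0,\qquad G_{k^*}(\zeta)=G_k(\zeta).
$$
By \eqref{ballot} and Lemma \ref{E}, also $A_{n_i,k^*}(q)\sim-A_{n_i,k}(q)$. Moreover,
$$
k^*(k^*+1)-k(k+1)=(k^*-k)(2t+1)d,\qquad k^*-k\equiv d-1\pmod2.
$$
So replacing $k$ by $k^*$ multiplies each of $(-1)^k$ and $\zeta^{\binom{k+1}2}$ by $(-1)^{d-1}$, and it fixes $\eta_k(\zeta)$. Therefore $w_{k^*}(\zeta)=-w_k(\zeta)$. Since $T(k^*)\sim T(k)$,
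$$
v\big(w_kT(k)+w_{k^*}T(k^*)\big)\geq v(T(k))+1\geq e.\qedhere
$$
\end{proof}

\begin{Lem}\label{disjoint}
Let $n,n'$ have residues $b,b'$ with $2b\geq d$ and $b+b'\leq d-2$. Then $A_{n,k}(\zeta)A_{n',k}(\zeta)=0$ for all $k\geq0$.
\end{Lem}

\begin{proof}
We have $A_{n,k}(q)=q^nD_k\qb{2n}nE_n(k)$, and $\qb{2n}n$ vanishes at $\zeta$. So $A_{n,k}(\zeta)\neq0$ forces $n$ to be upper. Then $\min(c,c')\geq d-1-b>b'$. Thus $n'$ is lower, and $A_{n',k}(\zeta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qt1}]
By \eqref{ballot}, the quotient of $S_q$ by the modulus in \eqref{q1} is
$$
q^{n_1+\cdots+n_m}\sum_{k\geq0}\eta_kD_k^{r+m}\,T(k)\prod_{i=1}^mA_{n_i,k}(q)^{s_i-1}.
$$
It has no pole at $\zeta$, by Lemma \ref{cancel} with $e=0$. This proves \eqref{q1}.

Let $b$ be the residue of $n$. The modulus in \eqref{q2} has order $1$ if $d/2\leq b\leq d-2$, and order $0$ otherwise. So assume the former. For $(n,\ldots,n+m-1)$, the modulus in \eqref{q1} is $[2n]!/([n]![n+m-1]!)$. It vanishes at $\zeta$ unless $d$ divides some $n'\in\{n+1,\ldots,n+m-1\}$. In that case every term of $S_q$ vanishes at $\zeta$, by Lemma \ref{disjoint} with $b'=0$. This proves \eqref{q2}.

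For $(2n,n,4n)$, the modulus in \eqref{q1} is $[8n]!/([3n+1]![5n+1]!)$. So for \eqref{q3} we may assume that $d\mid3n+1$. The modulus in \eqref{q3} then has order
$$
1+\Big\lfloor\frac{5n-1}d\Big\rfloor-\Big\lfloor\frac{5n+1}d\Big\rfloor.
$$
This is at most $1$, and it is $0$ for $d=2,5$. Let $d\neq2,5$. If $3b+1=d$, then $2n$ and $4n$ have residues $2b$ and $b-1$. If $3b+1=2d$, then $d\geq8$, and $4n$ and $2n$ have residues $b-1$ and $2b-d$. In both cases the first residue is at least $d/2$ and the two add up to $d-2$. By Lemma \ref{disjoint}, $S_q$ vanishes at $\zeta$.
\end{proof}

\begin{Rem}
In \cite{GZ,GW}, the sum for $(3n,2n,4n)$ is printed with upper limit $n$ instead of $2n$. That version holds too. Cancellation is needed only when $v(T(k))<0$. Then $3n$ and $4n$ are upper and $2n$ is not neutral. Suppose that exactly one of $k,k^*$ is at most $n$, and put $u=\min(c,c')$. Then $u\leq b\leq d-2-u$. The residues of $3n$ and $4n$ lie in $[d-1-u,d-1]$, which forces $b=u$ and $4n\equiv-1\pmod d$. Hence $d=4u+1$ and $2n$ is neutral, a contradiction.
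\end{Rem}

The same lemmas remove the restriction $0\leq j\leq m$ from \cite[Theorems 1.1 and 1.2]{GW}, as predicted in \cite[Conjecture 7.10]{GW}.

\begin{Thm}
Let $r\geq1$ be odd, let $g\geq0$, and put $n_{m+1}=n_1$. Then
$$
\frac{[n_1]!\,[n_m]!}{[n_1+n_m+1]!}\sum_{k\geq0}\eta_kD_k^rG_k^g\prod_{i=1}^m\qb{n_i+n_{i+1}+1}{n_i-k}
$$
belongs to $\Z[q,q^{-1}]$. It is divisible by $[n_1]$ if $g\geq1$. It is divisible by $[n_1][n_m]$ if $g\geq2$, or if $g=1$ and $\eta_k$ is the alternating sequence.
\end{Thm}

\begin{proof}
The expression equals $\sum_k\eta_kD_k^rG_k^gT(k)$, so the first assertion follows from Lemma \ref{cancel}.

Suppose that the claimed divisor has order $e\in\{1,2\}$ at $\zeta$. If $k\not\equiv0,-1\pmod d$, then every multiple of $d$ is lower, so $\theta(k)\geq e$. Lemma \ref{cancel} disposes of these $k$. If $k\equiv0,-1\pmod d$, then every multiple of $d$ is neutral. Hence $v(T(k))\geq0$, and the term has order at least $g$.

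This leaves only $e=2$, $g=1$, with $\eta_k$ alternating and $k\equiv0,-1\pmod d$. Now no vertex is lower, and both ends of the path are neutral. If some $n_i\equiv-1\pmod d$, then there are more marked edges than upper vertices, so $v(T(k))\geq1$ by \eqref{count}. Otherwise, for each positive multiple $k$ of $d$,
$$
T(k)=T(k-1)\prod_{i=1}^m\frac{[n_i-k+1]}{[n_i+k+1]}\sim T(k-1),
$$
while $\eta_k\sim-\eta_{k-1}$, $D_k\sim-D_{k-1}$ and $G_k\sim-G_{k-1}$. The sum of the terms $k-1$ and $k$ therefore has order at least $2$. The term $k=0$ is zero.
\end{proof}

\section{Proof of Theorem \ref{t2}}

Let $P$ and $Q$ be the weight and root lattices of $\mathfrak g$, and $W$ its Weyl group. Let $\rho$ and $\rho^\vee$ be the half-sums of the positive roots and of the positive coroots. Write $P^{++}$ for the set of strictly dominant weights. We use the $W$-invariant norm
$$
\|\mu\|=\max_\alpha|\pr\mu{\alpha^\vee}|,
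$$
where $\alpha$ runs over all roots. Then $\|\rho\|=h-1$, and $\|\gamma\|\geq1$ for $0\neq\gamma\in P$. Moreover,
\begin{equation}\label{two}
\|\gamma\|\geq2\qquad\text{for }0\neq\gamma\in Q.
\end{equation}
To see this, write $\gamma=\alpha_1+\cdots+\alpha_t$ with as few roots as possible. No two of them have negative inner product, since their sum would be a root or zero. Hence $\pr\gamma{\alpha_1^\vee}\geq2$.

Let $V$ be minuscule with highest weight $\omega$; see \cite[Ch.~VIII, \S7.3]{Bourbaki} for the basic facts and the classification. Its weights $\mu_1,\ldots,\mu_g$ have multiplicity one and norm one. In particular $\omega\notin Q$. Consider the multivariate Rogers--Szeg\H o polynomial
$$
H_N(q)=\sum_{k_1+\cdots+k_g=N}\frac{[N]!}{[k_1]!\cdots[k_g]!}\,e^{k_1\mu_1+\cdots+k_g\mu_g}.
$$
It is $W$-invariant, and $H_N(1)$ is the character of $V^{\otimes N}$. Define $B_N(\mu;q)\in\Z[q]$ by
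$$
H_N(q)\sum_{w\in W}\sgn(w)e^{w\rho}=\sum_{\mu\in P}B_N(\mu;q)e^\mu.
$$
Weyl's character formula gives $B_N(\lambda+\rho;1)=M_{N,\lambda}$. The function $B_N$ is \emph{alternating}, that is, $B_N(w\mu;q)=\sgn(w)B_N(\mu;q)$. It vanishes unless $\mu\in N\omega+\rho+Q$ and $\|\mu\|\leq N+h-1$.

With $q=z^2$, put
$$
D(\mu;z)=\prod_{\alpha>0}\frac{z^{\pr\mu{\alpha^\vee}}-z^{-\pr\mu{\alpha^\vee}}}{z^{\pr\rho{\alpha^\vee}}-z^{-\pr\rho{\alpha^\vee}}}.
$$
This is also alternating in $\mu$. By Weyl's formula, $D(\lambda+\rho;z)$ is the sum of $z^{\pr\mu{2\rho^\vee}}$ over the weights $\mu$ of $V_\lambda$, counted with multiplicity. For $\lambda\in2n\omega+Q$ all these exponents are even. Hence
$$
R(q)=\sum_{\mu\in P^{++}}D(\mu;z)^r\prod_{i=1}^mB_{2(n+i-1)}(\mu;q)^{s_i}
$$
lies in $\Z[q,q^{-1}]$, and $R(1)$ is the sum in \eqref{e4}.

\begin{Thm}\label{qt2}
Let $V$ be one of {\rm(a)--(d)}, and let $L$ be as in Theorem \ref{t2}. If $\lfloor2n/d\rfloor$ is odd and $d$ divides none of $n+1,\ldots,n+L$, then $\Phi_d(q)$ divides $R(q)$.
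\end{Thm}

This implies \eqref{e4}. Indeed, $\qb{2n}n$ is the product of those $\Phi_d(q)$ for which $\lfloor2n/d\rfloor$ is odd. The product of $\Phi_d(1)$ over all $d\geq2$ dividing at least one of $n+1,\ldots,n+L$ is $\lcm(n+1,\ldots,n+L)$.

For a dominant weight $\nu$, let $W_\nu$ be its stabilizer. Let $\sigma(\nu)$ be the sum of $\sgn(w)$ over the shortest representatives $w$ of the cosets $W_\nu w$.

\begin{Lem}\label{chamber}
Let $\mathcal B\subset P$ be $W$-stable, with $\|\beta\|<d$ for all $\beta\in\mathcal B$. Let $F:\mathcal B\to\C$ be alternating. Then for $\nu\in P$,
$$
\sum_{\substack{\beta\in\mathcal B\\ d\nu+\beta\in P^{++}}}F(\beta)=
\begin{cases}\displaystyle\sigma(\nu)\sum_{\beta\in\mathcal B\cap P^{++}}F(\beta)&\text{if $\nu$ is dominant},\\ 0&\text{otherwise}.\end{cases}
$$
\end{Lem}

\begin{proof}
Since $\|\beta\|<d$, we have $d\nu+\beta\in P^{++}$ exactly when $\nu$ is dominant and $\pr\beta{\alpha^\vee}>0$ for every simple root $\alpha$ orthogonal to $\nu$. The function $F$ vanishes on the reflecting hyperplanes. Any other $\beta$ is uniquely $w\beta_0$ with $w\in W$ and $\beta_0\in P^{++}$. The condition on $\beta$ says that $w^{-1}\alpha>0$ for those simple roots $\alpha$. This means that $w$ is shortest in $W_\nu w$ \cite[\S1.10]{Hum}.
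\end{proof}

\begin{Lem}\label{sigma}
If $V$ is one of {\rm(a)--(d)} and $a$ is odd, then $\sigma(\nu)=0$ for every dominant $\nu\in a\omega+Q$. For every other minuscule $V$, we have $\sigma(\omega)\neq0$.
\end{Lem}

\begin{proof}
The length generating function $W(q)$ of a Weyl group is the product of $[e]$ over its degrees $e$. That of the shortest coset representatives is $W(q)/W_\nu(q)$; see \cite[\S\S1.11, 3.7, 3.15]{Hum}. Put $q=-1$. Then $\sigma(\nu)=0$ if and only if $W$ has more even degrees than $W_\nu$. The symmetric group $\mathfrak S_t$ has $\lfloor t/2\rfloor$ even degrees.

In types $B_\ell$, $C_\ell$, $D_{2\ell}$ and $E_7$, all degrees of $W$ are even and $2P\subset Q$. So $\nu\in\omega+Q$ is nonzero, and $W_\nu$ has smaller rank than $W$.

In case (a), represent $\nu$ by a vector in $\Z^{2\ell}$. Its coordinate sum is odd, so some value occurs an odd number of times. Thus $W_\nu=\prod_i\mathfrak S_{t_i}$ with $\sum t_i=2\ell$ and some $t_i$ odd. It has fewer than $\ell$ even degrees.

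For a half-spin representation in type $D_\ell$ with $\ell$ odd, the coordinates of $\nu$ lie in $\frac12+\Z$, so none is zero. Hence $W_\nu$ is a parabolic subgroup of a copy of $\mathfrak S_\ell$. It has at most $(\ell-1)/2$ even degrees, whereas $W$ has $\ell-1$.

The remaining minuscule representations are $\Lambda^k\C^t$ with $k(t-k)$ even, the natural representation in type $D_\ell$ with $\ell$ odd, and the $27$-dimensional representations of $E_6$. Their groups $W_\omega$ are $\mathfrak S_k\times\mathfrak S_{t-k}$, $W(D_{\ell-1})$ and $W(D_5)$. In these cases both $W$ and $W_\omega$ have $\lfloor t/2\rfloor$, $\ell-1$ and $4$ even degrees, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qt2}]
We first evaluate $B_N$ at $\zeta$. Write $N=ad+b$ and $k_i=a_id+b_i$ with $0\leq b,b_i<d$. By Lemma \ref{lucas}, the $q$-multinomial coefficient in $H_N$ vanishes at $\zeta$ unless $\sum a_i=a$ and $\sum b_i=b$. In that case its value is that of
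$$
\frac{a!}{a_1!\cdots a_g!}\cdot\frac{[b]!}{[b_1]!\cdots[b_g]!}.
$$
Thus $H_N(\zeta)=(e^{d\mu_1}+\cdots+e^{d\mu_g})^aH_b(\zeta)$. If $c_a(\nu)$ is the multiplicity of the weight $\nu$ in $V^{\otimes a}$, this says that
\begin{equation}\label{conv}
B_{ad+b}(\mu;\zeta)=\sum_{\nu\in a\omega+Q}c_a(\nu)B_b(\mu-d\nu;\zeta).
\end{equation}

Now write $2n=ad+b$ with $0\leq b<d$, so that $a$ is odd. Then $n+(d-b)/2=(a+1)d/2$ is a multiple of $d$ larger than $n$. By hypothesis, $(d-b)/2\geq L+1$. (Note that $h$ is even in cases (a)--(d).) Hence
\begin{equation}\label{room}
b\leq d-h\quad\text{if }m=1,\qquad b\leq d-2h\quad\text{if }m\geq2.
\end{equation}
Put $\mathcal B=\{\beta\in P:\|\beta\|\leq b+h-1\}$. Its elements have norm less than $d$. By \eqref{two}, the sets $d\nu+\mathcal B$ with $\nu\in a\omega+Q$ are pairwise disjoint. By \eqref{conv}, $B_{2n}(\mu;\zeta)$ vanishes outside their union. So only the weights $\mu=d\nu+\beta$ in this union contribute to $R(\zeta)$.

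\emph{Case 1: $b+2(m-1)\geq d$.} Here $m\geq2$, and $2(n+i-1)=(a+1)d$ for some $i\leq m$. Suppose that $B_{(a+1)d}(\mu;\zeta)\neq0$. Then \eqref{conv} gives $\mu=d\nu'+w\rho$ with $\nu'\in(a+1)\omega+Q$ and $w\in W$. Since $\omega\notin Q$, we have $\nu'\neq\nu$. Therefore
$$
d\leq d\|\nu'-\nu\|=\|\beta-w\rho\|\leq b+2h-2,
$$
contrary to \eqref{room}. So every term of $R(\zeta)$ is zero.

\emph{Case 2: $b+2(m-1)<d$.} Put $b^{(i)}=b+2(i-1)$, so that $b^{(i)}<d$ for $i\leq m$. By \eqref{room}, $b+b^{(i)}+2h-2<2d$. For $\beta\in\mathcal B$ and $0\neq\gamma\in Q$, it follows that
$$
\|\beta+d\gamma\|\geq2d-(b+h-1)>b^{(i)}+h-1.
$$
Hence only one term of \eqref{conv} survives, and
$$
B_{2(n+i-1)}(d\nu+\beta;\zeta)=c_a(\nu)B_{b^{(i)}}(\beta;\zeta).
$$
Choose $\xi$ with $\xi^2=\zeta$, so that $\xi^d=\pm1$. Since $d\geq h$, the denominator of $D$ does not vanish at $z=\xi$, and
$$
D(d\nu+\beta;\xi)=\xi^{d\pr\nu{2\rho^\vee}}D(\beta;\xi).
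$$
By \eqref{odd}, the function $F(\beta)=D(\beta;\xi)^r\prod_iB_{b^{(i)}}(\beta;\zeta)^{s_i}$ is alternating. Lemma \ref{chamber} now gives
\begin{equation}\label{value}
R(\zeta)=\sum_{\substack{\nu\in a\omega+Q\\ \nu\text{ dominant}}}\xi^{rd\pr\nu{2\rho^\vee}}c_a(\nu)^{s_1+\cdots+s_m}\sigma(\nu)\sum_{\beta\in\mathcal B\cap P^{++}}F(\beta).
\end{equation}
This is zero by Lemma \ref{sigma}.
\end{proof}

It remains to prove the last assertion of Theorem \ref{t2}. Let $V$ be any other minuscule representation, and take $r=0$ and $m=s_1=1$. For $m=1$, the derivation of \eqref{value} used only that $V$ is minuscule and $b\leq d-h$. Apply it with $d=p=2n-1$, where $p>h$ is an odd prime. Then $a=b=1$. The only dominant weight of $V$ is $\omega$, and $B_1(\beta;q)$ restricted to $P^{++}$ is the indicator function of $\omega+\rho$. Hence $R(\zeta)=\sigma(\omega)$, and so
$$
R(1)\equiv\sigma(\omega)\pmod p.
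$$
By Lemma \ref{sigma}, $\sigma(\omega)\neq0$. So for large $p$, neither $R(1)$ nor $\lcm(n+1,\ldots,n+L)$ is divisible by $p$, although $\binom{2n}n$ is. Theorem \ref{t2} follows.

\section{Proof of Theorem \ref{t3}}

We prove the $q$-analogue proposed in \cite[Conjecture 3.4]{GJ}. Put $N_i=n_i+n_{i+1}$, where $n_{m+1}=n_1$.

\begin{Thm}\label{qt3}
For every polynomial $f$ with integer coefficients,
$$
\sum_{k=-n_1}^{n_1}(-1)^kq^{\binom k2+f(k)}\prod_{i=1}^m\qb{N_i+1}{n_i+k}\qb{N_i+1}{n_i+k+1}
$$
is divisible by $\qb{N_m+1}{n_1}\prod_{i=1}^{m-1}[N_i+1]$.
\end{Thm}

Write $\tau_k=(-1)^kq^{\binom k2+f(k)}$. For $f(k)=jk^2$ with $0\leq j<m$, the following lemma is contained in \cite[Theorem 4.7]{GJZ}.

\begin{Lem}\label{periodic}
Define $T(k)$ by \eqref{T} with $\delta=0$, for any finite sequence of positive integers. Then $v(\sum_{k\in\Z}\tau_kT(k))\geq0$.
\end{Lem}

\begin{proof}
By Lemma \ref{path}, only paired $k$ can give a pole, and the pole is at most simple. The map
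$$
k=td+c\ \longmapsto\ -k^*=(-1-t)d+c
$$
is an involution of the paired integers without fixed points. Since $T$ is even, $T(-k^*)=T(k^*)\sim T(k)$. Also
$$
\tau_{k+d}(\zeta)=(-1)^d\zeta^{\binom d2}\tau_k(\zeta)=-\tau_k(\zeta),
$$
and $k$ differs from $-k^*$ by an odd multiple of $d$. So the poles cancel in pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qt3}]
The quotient of the sum by the claimed divisor is $UY$, where
\begin{align*}
U&=[n_1]!\,[n_m+1]!\,[N_m+1]!\prod_{i<m}[N_i]!\,[N_i+1]!,\\
Y&=\sum_{k\in\Z}\frac{\tau_k}{\prod_{i=1}^m[n_i-k]!\,[n_i+k]!\,[n_i+1-k]!\,[n_i+1+k]!}.
\end{align*}
Each ordering of the $2m$ numbers $n_i,n_i+1$ gives a numerator $U'$ in the first expression of \eqref{T}, and $v(U'Y)\geq0$ by Lemma \ref{periodic}. It suffices to find an ordering with $v(U')\leq v(U)$. For equal $n_i$, Guo and Jiang \cite{GJ} used two fixed orderings. We choose one that depends on $d$.

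Given $e_1\in\{0,1\}$, put $e_{i+1}=e_i$ if $d\mid N_i+1$, and $e_{i+1}=1-e_i$ otherwise. Take the ordering
$$
n_1+e_1,\ \ldots,\ n_m+e_m,\ n_1+1-e_1,\ \ldots,\ n_m+1-e_m.
$$
For $i<m$, the two steps from index $i$ to index $i+1$ contribute $[N_i]!\,[N_i+2]!$ to $U'$ if $d\mid N_i+1$, and $[N_i+1]!^2$ otherwise. In both cases the order at $\zeta$ equals that of $[N_i]!\,[N_i+1]!$. Hence
$$
v(U')-v(U)=v\left(\frac{[n_1+e_1]!\,[n_m+1-e_m]!\,[N_m+1+e_m-e_1]!}{[n_1]!\,[n_m+1]!\,[N_m+1]!}\right).
$$
Whether $e_m=e_1$ does not depend on the choice of $e_1$. If $e_m=e_1$, choose $e_1=0$, and the fraction is $1$. Suppose that $e_m\neq e_1$. If $d\nmid n_1+1$, choose $e_1=1$, and the fraction is $[n_1+1]/[N_m+1]$. If $d\mid n_1+1$, choose $e_1=0$, and it is $[n_1+n_m+2]/[n_m+1]$. In each case its order is at most $0$.
\end{proof}

Setting $q=1$ gives Theorem \ref{t3}.

\end{document}
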